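\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\let\hat=\widehat
\let\tilde=\widetilde
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathcal R}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathbb A}
\newcommand{\DD}{\mathbb D}
\newcommand{\FF}{\mathfrak F}
\newcommand{\Hom}{\mathcal{H}om}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Supp}{Supp}

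\title[The Abbes--Saito construction for holonomic modules]{The Abbes--Saito construction for holonomic $\mathcal D$-modules: explicit formulas in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Teyssier expressed the Abbes--Saito invariant of a differential module over $K((x))$, for a parameter $r>1$, in terms of its Levelt--Turrittin decomposition. We compute this invariant for an arbitrary holonomic $\D$-module along a smooth hypersurface, in every dimension and for every rational $r>0$. For $r>1$, its support is a slice of Laurent's microcharacteristic variety. Along each component, Laurent's multiplicity is a sum $\sum n_i$ of Levelt--Turrittin ranks, and the Abbes--Saito multiplicity is $\sum n_i^2$. This comparison extends to normal crossing divisors.
\end{abstract}

\maketitle

\section*{Introduction}

Abbes and Saito \cite{AS09,AS11} measure the wild ramification of an $\ell$-adic sheaf $\mathcal F$ by specializing $\Hom(p_2^*\mathcal F,p_1^*\mathcal F)$ on a dilatation of the diagonal and taking a Fourier transform. The dilatation depends on a rational number $r>0$. Teyssier \cite{T1} carried the construction over to differential modules over $K((x))$, with $K$ of characteristic zero. For $r>1$ he showed that the result is a sum of Dirac modules. Each Levelt--Turrittin exponent $\omega$ of degree at most $r-1$, occurring with rank $n_\omega$, contributes $n_\omega^2$ of them.

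Less is known in higher dimension. For a connection on affine space with poles along a hyperplane, whose Poincar\'e--Katz rank is a positive integer at most $r-1$, with $r$ integral, Teyssier \cite{T2} proved that the restrictions of the specialization to the fibres are smooth, and are sums of exponentials of linear forms in degree zero. That paper gives no formula at turning points. Moreover, the introduction of \cite{T1} observes that in dimension one the construction is a variant of Laurent's theory of microcharacteristic cycles \cite{L87,LM}, and leaves open whether this persists in higher dimension.

We compute the invariant for every holonomic module along a smooth hypersurface $Y$, with no condition on slopes, singular locus or turning points. For $r>1$, Theorem \ref{main} gives a formula which determines it locally up to isomorphism. It also answers the question above. The support of the invariant is the slice of Laurent's variety which describes that variety away from the zero section of the normal bundle of $Y$. Along every component, including those which do not dominate $Y$, the two theories have multiplicities $\sum n_i$ and $\sum n_i^2$ for the same integers $n_i$. Theorem \ref{snc} extends this comparison to normal crossing divisors. Theorem \ref{small} treats the remaining range $0<r\leq1$, where \cite{T1} proves a vanishing statement for decomposed modules without regular part.

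The proof has two steps. When Laurent's variety is finite over $Y$, we show that nearby cycles commute with restriction to the diagonal, after a suitable completion. This is a counterpart of the base change condition by which bounded ramification is defined in \cite{AS11}. We then show that the construction is equivariant under the heat flow along $Y$, and that a general heat flow makes Laurent's variety finite over $Y$. The idea of reaching a generic position by a quantized contact transformation comes from Kashiwara and Kawai \cite{KK}. The equivariance is modelled on that of the functor $\mu hom$ of Kashiwara and Schapira \cite{KS}.

\section{Notation}

\subsection{}
The field $K$ has characteristic zero, and $\D$-modules are algebraic left modules on smooth $K$-varieties. We write $\DD$ for duality, $f_+$ for direct image and $f^+$ for unshifted inverse image, and we use their standard properties \cite{HTT}. Let $\nu$ be holonomic and let $Z$ be an irreducible component of a closed set containing $\Supp\nu$. Near the generic point of $Z$, the module $\nu$ is the direct image of a connection on $Z$, whose rank we denote by $\rk_Z\nu$. If $C$ is open and closed in a closed set containing $\Supp \nu$, then $\nu_C$ is the summand of $\nu$ supported on $C$.

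\subsection{}\label{fourier}
Let $T\to Y$ be a vector bundle with zero section $s$ and dual $q:T^\vee\to Y$. In dual linear coordinates $y_i,\xi_i$, the Fourier transformation $\FF$ is given by $\xi_i=\partial_{y_i}$ and $\partial_{\xi_i}=-y_i$. It commutes with direct images on the base. One has $q_+\FF=Ls^*$, and $\FF\iota_+=({}^t\iota)^+\FF$ for the inclusion $\iota$ of a subbundle.

\section{The construction of Abbes and Saito}

\subsection{Geometric prologue}\label{prologue}
Let $X$ be smooth of dimension $m+1$, let $x:X\to\A^1$ be a smooth function and let $Y=x^{-1}(0)$. By \emph{coordinates} we mean local \'etale coordinates $(x,z_1,\dots,z_m)$. Fix integers $n,k\geq1$ and put
\[
r=k/n,\qquad \ell=\max(k-n,0).
\]
Let $\gamma_n:X_n\to X$ be the covering $t^n=x$, and let $\mathcal I$ be the ideal of its graph in $X\times X_n$. A prime marks functions on the first factor. The dilatation $P$ is the spectrum of the $\OO_{X\times X_n}$-algebra generated, inside $\OO_{X\times X_n}[1/t]$, by
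\[
y_0=(x'-t^n)/t^k\qquad\text{and}\qquad t^{-\ell}\mathcal I .
\]
Let $T\subset P$ be the fibre $t=0$, and let $j:X\times(X_n\setminus Y)\to P$ be its complement. For holonomic $\D_X$-modules $\M,\N$, put
\[
H_{n,k}(\M,\N)=j_+(\N\boxtimes\gamma_n^+\DD\M).
\]
When $\M=\N$ is a meromorphic connection, this is the module of \cite{T1} if $m=0$. If $n=1$ and $r>1$ it is, near $T$, the module $H_{r-1}(\M)$ of \cite{T2}, defined on the logarithmic dilatation of \cite{AS11}.

\emph{Until Appendix \ref{appB} we assume $r>1$.} Put $y_i=(z_i'-z_i)/t^\ell$ for $i\geq1$. Then $(t,z,y_0,\dots,y_m)$ are \'etale coordinates on $P$, and $T$ is a vector bundle over $Y$ with linear coordinates $y_0=dx/x^r$ and $y_i=dz_i/x^{r-1}$. Its dual is $T^\vee=\A^1\times T^*Y$. We write its points as $(z,\xi_0,\xi)$, with $\xi=(\xi_1,\dots,\xi_m)$.

Laurent's filtration $L_\bullet\D_X$ gives $x,z_i,\partial_x,\partial_{z_i}$ the weights $-n,0,k,\ell$. Its index in the convention of \cite{T1} is $r/(r-1)$. The graded ring $\OO_Y[x,\xi_0,\xi]$ is the ring of functions on $T^*T_YX\simeq T^*T_Y^*X$. The \emph{microcharacteristic cycle} of $\N$ is the cycle of $\gr\N$ for a good $L$-filtration. It is Lagrangian \cite{L87,LM}; this extends from $\mathbb C$ to $K$ because the data are defined over a finitely generated field. The cycle is invariant under the $\mathbb G_m$-action defined by the weights. On $\{x\neq0\}$ it is therefore equivalent to its slice by $\{x=1\}=T^\vee$.

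\begin{definition}
We denote this slice by $\sigma_r(\N)$ and its support by $\Sigma_r(\N)$. We say that $\N$ is \emph{in finite position} if $q:\Sigma_r(\N)\to Y$ is finite.
\end{definition}

The variety $\Sigma_r(\N)$ has pure dimension $m$. Contracting the symplectic form with the generator of the action, we obtain
\begin{equation}\label{legendre}
d\xi_0+(r-1)\sum_{i\geq1}\xi_i\,dz_i=0\quad\text{on the smooth locus of }\Sigma_r(\N).
\end{equation}

\subsection{Statement of the theorem}
We study
\[
\mu_r(\M,\N)=\FF\psi_tH_{n,k}(\M,\N),\qquad \mu_r(\M)=\mu_r(\M,\M),
\]
where $\psi_t$ is the nearby cycle functor recalled in \ref{nearby}. The statement uses three constructions.

First, let $A\subset\D_{X_n}$ be the subalgebra generated by $\OO_{X_n}$ and by $t^\ell$ times the vector fields tangent to $Y$. An \emph{$A$-lattice} of $\N$ is a coherent $A$-submodule $\Lambda\subset(\gamma_n^+\N)[1/t]$ with $\Lambda[1/t]=(\gamma_n^+\N)[1/t]$. Any two are commensurable, so
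\[
\hat\N=\hat\Lambda[1/t],\qquad\text{where }\hat\Lambda=\varprojlim\Lambda/t^j\Lambda,
\]
does not depend on $\Lambda$. If $\N$ is in finite position, Lemma \ref{completion} shows that $\hat\N$ is a formal meromorphic connection along $Y$, with a summand $\hat\N_C$ for each open and closed $C\subset\Sigma_r(\N)$.

Second, suppose that $Y$ is irreducible, fix coordinates, and let $F$ be an algebraic closure of $K(Y)$. For $n$ sufficiently divisible, the Levelt--Turrittin theorem at the generic point of $Y$ (see \cite{And}) gives
\begin{equation}\label{LT}
F((t))\otimes_{\OO_X}\M\simeq\bigoplus_{\omega\in t^{-1}F[t^{-1}]}\E^\omega\otimes\R_\omega,\qquad \R_\omega=F((t))\otimes_FG_\omega .
\end{equation}
Here $G_\omega$ is an $F$-vector space of finite dimension $n_\omega$, stable under $t\partial_t$ and the $\partial_{z_i}$.\footnote{Take for $G_\omega$ the sum of the generalized eigenspaces of $t\partial_t$ in the twist by $\E^{-\omega}$, for eigenvalues in a set of representatives of $F/\mathbb Z$. If $(t\partial_t-\lambda)^av=0$, then $(t\partial_t-\lambda)^{a+1}\partial_{z_i}v=0$. The eigenvalues lie in $\overline K$, because $t\partial_t$ is a horizontal endomorphism of $G_\omega$.} Let $\Omega$ be the set of $\omega$ with $n_\omega>0$ and of degree at most $r-1$ in $1/x$; it may contain $0$. If $a\in F$ is the coefficient of $x^{1-r}$ in $\omega\in\Omega$, put
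\[
[\omega]=\big((1-r)a,\,da\big).
\]
This is a section of $q$ over $F$.

Third, suppose that $X=\A^{m+1}$ and $n=1$. For a symmetric matrix $S\in M_m(K)$, put $h_S=\frac12t^\ell S(\partial_z,\partial_z)$. The derivation $\ad h_S$ of the Weyl algebra is locally nilpotent. The automorphism $\Phi_S=\exp(\ad h_S)$ fixes $t$ and $\partial_z$, and
\begin{equation}\label{heat}
\Phi_S(z)=z+t^\ell S\partial_z,\qquad\Phi_S(t\partial_t)=t\partial_t-\ell h_S .
\end{equation}
Let $\M^S$ be $\M$ with each operator $a$ acting as $\Phi_S(a)$. Define an automorphism of $T^\vee$ by
\[
\chi_S(z,\xi_0,\xi)=\big(z+S\xi,\ \xi_0-\tfrac\ell2S(\xi,\xi),\ \xi\big).
\]

\begin{theorem}\label{main}
Let $r>1$ and let $\M,\N$ be holonomic $\D_X$-modules. The module $\mu_r(\M,\N)$ is the same for all pairs $(n,k)$ with $k/n=r$, and it is supported on $\Sigma_r(\N)$.
\begin{enumerate}
\item Suppose that $\M$ and $\N$ are in finite position. There is a canonical isomorphism
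\begin{equation}\label{global}
q_+\mu_r(\M,\N)\simeq\psi_t\Hom(\hat\M,\hat\N).
\end{equation}
\'Etale locally on $X$, it identifies $q_+\mu_r(\M,\N)_C$ with $\psi_t\Hom(\hat\M,\hat\N_C)$ for every open and closed $C\subset\Sigma_r(\N)$. This property characterizes $\mu_r(\M,\N)$ among holonomic modules supported on $\Sigma_r(\N)$. Over $F$,
\begin{equation}\label{generic}
\mu_r(\M)_F\simeq\bigoplus_{\omega\in\Omega}[\omega]_+\End_F(G_\omega),\qquad
\sigma_r(\M)_F=\sum_{\omega\in\Omega}n_\omega[\omega].
\end{equation}
\item Locally on $X$, the general case reduces to \textup{(1)}. Pulling back to $X_n$ and embedding in an affine space, one reaches the case $X=\A^{m+1}$, $n=1$, with no loss of information on $\mu_r$ or $\sigma_r$ \textup{(}see \ref{redn} and \eqref{embed}\textup{)}. In that case
\[
\mu_r(\M^S,\N^S)\simeq\chi_{S+}\mu_r(\M,\N),\qquad\sigma_r(\M^S)=\chi_{S*}\sigma_r(\M),
\]
and $\M^S,\N^S$ are in finite position for all $S$ in a dense Zariski open set.
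\item For every holonomic $\M$ one has $\Supp\mu_r(\M)=\Sigma_r(\M)$. For each irreducible component $Z$ of this set, there are positive integers $n_1,\dots,n_p$ with
\[
\mult_Z\sigma_r(\M)=\sum_i n_i,\qquad\rk_Z\mu_r(\M)=\sum_i n_i^2 .
\]
In the setting of \textup{(2)}, with $S$ general, they are the ranks $n_\omega$ of $\M^S$ for which $[\omega]$ is a given section of $\chi_S(Z)$ over $F$.
\end{enumerate}
\end{theorem}

\subsection{}
For $m=0$, every module is in finite position. Grouping the terms of \eqref{generic} into Galois orbits gives the formula of \cite{T1}; as explained there, a formal differential module may be replaced by an algebraic model.

Let $\M$ be a meromorphic connection with poles along $Y$ and generic slopes at most $r-1$, as in \cite{T2}. By \eqref{split} below, the sections of an $A$-lattice have poles of bounded order along $Y$, so the lattice is $\OO$-coherent. Hence $\M$ is in finite position, and $\hat\M$ is the usual formal completion of $\gamma_n^+\M$. Thus \eqref{global} applies directly, turning points included.

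\subsection{}
Here is an example where the generic decomposition of $\M$ contributes nothing. Take $m=n=1$, $r=2$ and $\M_a=\E^{z^3/t^a}$ with $a\in\{2,3\}$. This module is defined by the operators $t^a\partial_z-3z^2$ and $t\partial_t+\frac a3z\partial_z$. So $\Sigma_2(\M_a)$ lies in the line $Z=\{z=\xi_0=0\}$.

Take $S=1$. By \eqref{heat}, the module $\E^{-z^2/2t}\otimes\M_a^S$ has rank two and is defined by
\[
3\partial_z^2-t^{a-2}\partial_z-t^{a-3}z,\qquad
t\partial_t+(\tfrac12-\tfrac a3)(t\partial_z^2+1)+(1-\tfrac a3)z\partial_z .
\]
For $a=3$ it is regular along $t=0$. For $a=2$ it has the two exponents $\pm2(z/3)^{3/2}t^{-1/2}$. Hence
\[
\sigma_2(\M_2)=\sigma_2(\M_3)=2Z,\qquad\rk_Z\mu_2(\M_2)=2,\qquad\rk_Z\mu_2(\M_3)=4 .
\]
So $\sigma_r$ does not determine the multiplicities of $\mu_r$, even for connections of rank one.

\subsection{}
The components of Laurent's cycle contained in $\{x=0\}$ have to be left out of the comparison, since $\mu_r(\M)$ only depends on $\M[1/x]$. Note also that we only consider the logarithmic dilatation, as in \cite{AS11,T2}. We make no claim about the non-logarithmic one in dimension greater than one.

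\section{Some lemmas on nearby cycles and lattices}

\subsection{Nearby cycles}\label{nearby}
Fix a Galois-invariant $\mathbb Q$-linear map $\tau:\overline K\to\mathbb Q$ with $\tau(1)=1$. Let $t$ be a smooth function. Let $V^0\D$ be the algebra generated by the functions and by the vector fields tangent to $t=0$.

A holonomic module $G$ has a Kashiwara--Malgrange filtration $(V^\alpha G)_{\alpha\in\mathbb Q}$, see \cite{MM}. It is decreasing, exhaustive and discretely indexed, and its steps are coherent over $V^0\D$. One has $tV^\alpha\subset V^{\alpha+1}$, with equality for $\alpha\gg0$, and for all $\alpha$ if $G=G[1/t]$. One has $V^\alpha+\partial_tV^\alpha\subset V^{\alpha-1}$, with equality for $\alpha\ll0$. On $\gr^\alpha G$, the operator $t\partial_t$ is killed by a polynomial with roots in $\tau^{-1}(\alpha)$. The specialization of $G$ is the module $\Sp G=\bigoplus_\alpha\gr^\alpha G$ on the normal bundle.

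The \emph{canonical lattice} $V=V^0(G[1/t])$ is the unique coherent $V^0\D$-submodule such that $V[1/t]=G[1/t]$ and $b(t\partial_t)V\subset tV$ for a nonzero polynomial $b$ with roots in $\tau^{-1}[0,1)$. One has
\[
\psi_tG=V/tV\simeq\bigoplus_{0\leq\alpha<1}\gr^\alpha G .
\]
We define $\psi_t$ of a formal meromorphic connection as $V/tV$ in the same way. Uniqueness of $V$ holds by the usual coprimality argument, and we shall prove existence when we need it.

For an arbitrary function, $\psi$ is defined through the graph embedding. It commutes with \'etale base change and with proper direct images \cite[4.8.1]{MS}. It is unchanged by a ramification of the parameter \cite[2.3.3]{SabW}. Finally, $\psi_{t^\rho}G$ is the direct image from $\{t=0\}$ of $(\psi_tG)^{\oplus\rho}$ \cite[3.3.13]{SabP}.

\subsection{Lattices}
In this subsection $X$ is affine with coordinates, and we identify sheaves with their global sections. The algebra $A$ is free over $\OO=\OO_{X_n}$ on the ordered monomials in
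\[
\xi_0=t^k\partial_x=\tfrac1nt^{\ell+1}\partial_t,\qquad\xi_i=t^\ell\partial_{z_i}.
\]
It is noetherian on both sides, $tA=At$, and $A[1/t]=\D_{X_n}[1/t]$. The quotient $\bar A=A/tA$ is $\OO(T^\vee)$, and conjugation by $t$ is trivial on it. We call the class of $a\in A$ in $\bar A$ its \emph{symbol}, and we write $\bar\Lambda=\Lambda/t\Lambda$.

\begin{lemma}\label{torsion}
Let $Q$ be a finitely generated $A$-module killed by a power of $t$. Then $Q/tQ$ and $Q[t]=\ker(t|Q)$ have the same support, and the same length at each generic point of it. Consequently, the cycle of $\bar\Lambda$ is the same for all $A$-lattices $\Lambda$ of $\N$.
\end{lemma}

\begin{proof}
The modules $t^jQ/t^{j+1}Q$ are quotients of $Q/tQ$, and the modules $Q[t^{j+1}]/Q[t^j]$ embed in $Q[t]$. So every subquotient of $Q$ killed by $t$ is supported in both supports, which are therefore equal. The difference of the lengths is additive in exact sequences, and it vanishes when $tQ=0$.

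For lattices $\Lambda'\subset\Lambda$ with quotient $Q$, use the exact sequence $0\to Q[t]\to\bar\Lambda'\to\bar\Lambda\to Q/tQ\to0$.
\end{proof}

\begin{lemma}\label{cycle}
The cycle of $\bar\Lambda$ is $\sigma_r(\N)$.
\end{lemma}

\begin{proof}
Choose generators $v_i$ of $\N$ and put $L_j\N=\sum_i(L_j\D_X)v_i$. Filter $\N[1/x]$ by $L_j=\bigcup_{a\geq0}x^{-a}L_{j-na}\N$. Its graded module is $(\gr\N)[1/x]$. The $A$-lattice generated by the $1\otimes v_i$ is
\[
\Lambda=\sum_{j\in\mathbb Z}t^j\otimes L_j\N=\bigoplus_{j=0}^{n-1}t^j\otimes L_j(\N[1/x]).
\]
Hence $\bar\Lambda=\bigoplus_{j=0}^{n-1}\gr_j(\N[1/x])=\gr\N/(x-1)\gr\N$ as $\bar A$-modules. The action map $\mathbb G_m\times\{x=1\}\to\{x\neq0\}$ is finite \'etale and $\gr\N$ is equivariant. So the cycle of this restriction is the slice of the cycle of $\gr\N$.
\end{proof}

\begin{lemma}\label{completion}
Let $\N$ be in finite position, and let $\hat\OO$ be the $t$-adic completion of $\OO$.
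\begin{enumerate}
\item The module $\hat\Lambda$ is finite over $\hat\OO$, and $\hat\N$ is projective over $\hat\OO[1/t]$.
\item A partition $\Sigma_r(\N)=C\sqcup C'$ into closed sets gives a decomposition of connections $\hat\N=\hat\N_C\oplus\hat\N_{C'}$. Here $\hat\N_C$ consists of the $v$ such that $a^jv\to0$ for every $a\in A$ whose symbol vanishes on $C$.
\item The module $\DD\N$ is in finite position, and $\hat{\DD\N}$ is the dual connection $\hat\N^\vee$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \ref{cycle}, $\bar\Lambda$ is finite over $\OO_Y$. Hence the complete module $\hat\Lambda$ is finite over $\hat\OO$. We may assume that $Y$ is connected. The Fitting ideals of $\hat\N$ are stable under derivations. If $J$ is a nonzero one, the image of $J\cap\hat\OO$ in $\OO_Y$ is nonzero and stable under the $\partial_{z_i}$, so it contains $1$. Thus $J$ is the unit ideal, and $\hat\N$ is projective.

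(2) Choose $e\in A$ with symbol $1$ on $C$ and $0$ on $C'$. Then $e(1-e)$ is nilpotent on $\Lambda/t^j\Lambda$. Since $[A,t^iA]\subset t^{i+1}A$, the operator $\ad e$ is nilpotent on $A/t^jA$. So the two generalized eigenspaces of $e$ are $A$-submodules. In the limit, $\hat\Lambda$ is the direct sum of two submodules whose reductions are supported on $C$ and on $C'$. The description of $\hat\N_C$ follows.

(3) Put $E=\Ext^{m+1}_A(\Lambda,A)$. Transposition with respect to $dt\wedge dz$ preserves $A$ and induces $\xi_i\mapsto-\xi_i$ on $\bar A$. It makes $E$ modulo $t$-torsion into an $A$-lattice of $\DD\N$. Now $E/Et$ embeds in
\[
\Ext^{m+1}_A(\Lambda,\bar A)=\Ext^{m+1}_{\bar A}(\bar\Lambda,\bar A),
\]
which is supported on $\Sigma_r(\N)$. So $\DD\N$ is in finite position.

The $t$-torsion of a finitely generated $A$-module is a submodule, so it has bounded exponent. Thus the Artin--Rees lemma holds, the completion $\hat A$ is flat over $A$, and completion of finitely generated modules is extension of scalars to $\hat A$. In particular $\hat E=\Ext^{m+1}_{\hat A}(\hat\Lambda,\hat A)$.

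The same argument applies to the noetherian algebra $A'=\hat\OO\otimes_\OO A$, whose completion is also $\hat A$. Hence $\hat E$ is the completion of $E'=\Ext^{m+1}_{A'}(\hat\Lambda,A')$. The Spencer resolution gives $E'[1/t]=\hat\N^\vee$, after transposition. Modulo torsion, $E'$ is commensurable with the $A'$-module $\operatorname{Hom}_{\hat\OO}(\hat\Lambda,\hat\OO)$. It is therefore finite over $\hat\OO$, hence complete. So $\hat E[1/t]=\hat\N^\vee$.
\end{proof}

\begin{lemma}\label{genlattice}
Let $\M$ be in finite position, with decomposition \eqref{LT}. Then $\sigma_r(\M)_F=\sum_{\omega\in\Omega}n_\omega[\omega]$. For $C$ open and closed in $\Sigma_r(\M)$,
\[
F((t))\otimes\hat\M_C\simeq\bigoplus_{\omega\in\Omega,\ [\omega]\in C}\E^\omega\otimes\R_\omega .
\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be an $A$-lattice of $\M$, and put $\Lambda_F=F[[t]]\otimes_\OO\Lambda$. Put also $\Lambda_\omega=F[[t]]\otimes G_\omega\subset\E^\omega\otimes\R_\omega$.

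If $\omega$ has a pole of order $p>\ell$ in $t$, then $\xi_0(t^j\Lambda_\omega)$ spans $t^{j+\ell-p}\Lambda_\omega$, by Nakayama's lemma. Since $\Lambda_F$ contains some $t^j\Lambda_\omega$, it contains all of $\E^\omega\otimes\R_\omega$. If $\omega\in\Omega$, then $\Lambda_\omega$ is stable under $\xi_0,\dots,\xi_m$, and these act on its reduction by the coordinates of $[\omega]$. Thus, without any finiteness assumption,
\begin{equation}\label{split}
\Lambda_F=\Lambda'\oplus\bigoplus_{\omega\notin\Omega}\E^\omega\otimes\R_\omega,
\qquad\Lambda'\text{ commensurable with }\bigoplus_{\omega\in\Omega}\Lambda_\omega .
\end{equation}
The formula for the cycle follows from \ref{cycle} and from the argument of \ref{torsion} over $F$. By \ref{completion}(1), the module $F[[t]]\otimes_{\hat\OO}\hat\Lambda$ is the completion of $\Lambda_F$, which is $\Lambda'$. The summand attached to $C$ is identified by the action of the element $e$ used in the proof of \ref{completion}(2).
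\end{proof}

\subsection{Finite direct images}
Let $\Sigma\subset T^\vee$ be closed and finite over $Y$. For $\nu$ holonomic and supported on $\Sigma$, each \'etale $Y'\to Y$ and each open and closed $C\subset\Sigma\times_YY'$ define a projector of $(q_+\nu)|_{Y'}$.

\begin{lemma}\label{finite}
On holonomic modules supported on $\Sigma$, the functor $q_+$ is concentrated in degree zero, exact and faithful. An isomorphism $q_+\nu_1\simeq q_+\nu_2$ which commutes with all the projectors comes from an isomorphism $\nu_1\simeq\nu_2$.
\end{lemma}

\begin{proof}
Since $q$ is affine, $q_+\nu$ lies in degrees $\leq0$. Since $q$ is proper on $\Sigma$, the functor $q_+$ commutes with duality. So it is concentrated in degree zero and exact. It follows that $q_+\Gamma_{q^{-1}W}=\Gamma_Wq_+$ for every closed $W\subset Y$.

Given such a $W$, choose a nowhere dense closed $W_0\subset W$ such that $W\setminus W_0$ is smooth and $(\Sigma\cap q^{-1}W)_{\rm red}$ is \'etale over it. \'Etale locally near a point of $W\setminus W_0$, the set $\Sigma$ splits into open and closed pieces, each of which meets $q^{-1}W$ in one copy of $W$. On modules supported on such a copy, $q_+$ is Kashiwara's equivalence. Taking $W=q(\Supp\nu)$ proves faithfulness.

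We claim that a submodule $Q\subset q_+\nu$ stable under the projectors is $q_+\nu'$ for some $\nu'\subset\nu$. By induction on the length of $\nu$, it suffices to find $\nu'\neq0$ with $q_+\nu'\subset Q$ when $Q\neq0$. Put $W=\Supp Q$ and replace $\nu$ by $\Gamma_{q^{-1}W}\nu$. By the preceding paragraph and \'etale descent, $Q=q_+\nu^\circ$ over $Y\setminus W_0$ for a unique submodule $\nu^\circ$.

Let $\nu'$ be the smallest submodule of $\nu$ extending $\nu^\circ$. It has no nonzero quotient supported over $W_0$. Since $q_+$ commutes with duality and with $\Gamma_{W_0}$, the same holds for $q_+\nu'$. The image of $q_+\nu'$ in $q_+\nu/Q$ is supported on $W_0$, so it is zero. This proves the claim.

Apply the claim to the graph of the given isomorphism. The resulting submodule of $\nu_1\oplus\nu_2$ maps isomorphically to both factors, because $q_+$ is exact and faithful.
\end{proof}

\section{Proof of the theorem}

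\subsection{Reduction to the case $n=1$}\label{redn}
Replacing $(n,k)$ by $(an,ak)$ pulls back $P$ and $H_{n,k}$ by a ramification of $t$. By \ref{nearby}, $\mu_r$ therefore depends only on $r$.

Now consider the dilatation attached to $(X_n,t)$ and the pair $(1,\ell+1)$. On it, $t'=t(1+t^\ell\tilde y_0)$. It maps to $P$ by $x'=t'^n$, so that $y_0\equiv n\tilde y_0\bmod t$. This map is \'etale along $t=0$ and is an isomorphism of the special fibres. Near them, it pulls $H_{n,k}(\M,\N)$ back to $H_{1,\ell+1}(\gamma_n^+\M,\gamma_n^+\N)$. Hence, with $\tilde\xi_0=n\xi_0$,
\[
\mu_r(\M,\N)=\mu_{\ell+1}(\gamma_n^+\M,\gamma_n^+\N).
\]
The $A$-lattices are the same in the two situations. So are $\hat\N$, the sections $[\omega]$ and, by \ref{cycle}, the cycles. From now on $n=1$.

\subsection{The support, and the case of finite position}\label{finitecase}
We may assume that $X$ is affine with coordinates. Put $u=t'/t=1+t^\ell y_0$, and remove from $P$ the divisor $u=0$, which does not meet $T$. Put $N=\N[1/t]$ and $M'=(\DD\M)[1/t]$. Then $H=H_{1,k}(\M,\N)$ is $N\otimes_KM'$. Let $V$ be its canonical lattice, and put $\B=V^0\D_P$ and $\mu=\mu_r(\M,\N)$.

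Write $\theta$ and $\delta_i$ for the fields $t\partial_t$ and $\partial_{z_i}$ of the coordinate system $(t,z,y)$. In terms of the product coordinates $(t',z',t,z)$,
\begin{equation}\label{fields}
\begin{gathered}
\xi_0\otimes1=u^{\ell+1}\partial_{y_0},\qquad\xi_i\otimes1=u^\ell\partial_{y_i}\quad(i\geq1),\\
\delta_i=\partial_{z_i'}+\partial_{z_i},\qquad
\theta=t'\partial_{t'}+t\partial_t+\ell\sum_{i\geq0}y_i\partial_{y_i}.
\end{gathered}
\end{equation}
The first line also underlies \cite[\S4.2]{T2}. These formulas show that $A\otimes_KA\subset\B$, and that $a\otimes1$ acts on $\mu=V/tV$ as the symbol of $a$.

Let $\Lambda\subset N$ and $\Lambda'\subset M'$ be $A$-lattices. Then $\B(\Lambda\otimes\Lambda')$ is finitely generated, and it gives $H$ after inverting $t$. After rescaling $\Lambda'$, there is thus an integer $c$ with
\begin{equation}\label{bounds}
\Lambda\otimes_K\Lambda'\subset V\subset t^{-c}\B(\Lambda\otimes_K\Lambda').
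\end{equation}
If the symbol of $a$ vanishes on $\Sigma_r(\N)$, then $a$ is nilpotent on each $t^{-j}\Lambda/t^j\Lambda$, by \ref{cycle}. Hence, for $v\in V$, we have $(a\otimes1)^iv\in tV$ when $i\gg0$. This proves, with no hypothesis on $\M$ or $\N$, that
\begin{equation}\label{support}
\Supp\mu_r(\M,\N)\subset\Sigma_r(\N).
\end{equation}

Assume now that $\M$ and $\N$ are in finite position. The diagonal of $X$ lifts to a closed subvariety $\Delta\subset P$, which meets $T$ transversally along the zero section. Let $I$ be its ideal. The fields $\theta$ and $\delta_i$ preserve $I$. By \eqref{fields}, they induce the tensor product connection on
\[
Q=H/IH=N\otimes_\OO M'.
\]
Let $\Lambda_0\subset Q$ be the image of $\Lambda\otimes\Lambda'$, and put $U=V/IV$.

\begin{lemma}\label{restrict}
The map $U\to Q$ is injective, $U/tU=q_+\mu$, and $\Lambda_0\subset U\subset t^{-c}(V^0\D_X)\Lambda_0$.
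\end{lemma}

\begin{proof}
By transversality and \ref{fourier}, $\Tor_i^{\OO_P}(\OO_\Delta,V/tV)=\mathcal H^{-i}q_+\mu$. For $i=0$ this is the second assertion. For $i=1$ the group vanishes, by \eqref{support} and \ref{finite}. So $t$ is injective on $U$, and $U$ embeds in $U[1/t]=Q$.

The fields $\theta$, $\delta_i$, $\xi_i\otimes1$ form a basis of the vector fields tangent to $T$. Hence $\B=\sum\OO_P\,\theta^j\delta^\alpha(A\otimes1)$. Since $\OO_P=\OO_X\oplus I$, the image of $\B(\Lambda\otimes\Lambda')$ in $Q$ is $(V^0\D_X)\Lambda_0$. We conclude by \eqref{bounds}.
\end{proof}

By \ref{completion}(3), we have $\hat Q:=\hat\N\otimes\hat{\DD\M}=\Hom(\hat\M,\hat\N)$. Let $\phi:Q\to\hat Q$ be the natural horizontal map, and let $\hat\Lambda_0\subset\hat Q$ be the image of $\hat\Lambda\otimes_{\hat\OO}\hat\Lambda'$.

\begin{lemma}\label{transfer}
The module $\hat U=\phi(U)+\hat\Lambda_0$ is the canonical lattice of $\hat Q$, and $\phi$ induces $U/tU\simeq\hat U/t\hat U$.
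\end{lemma}

\begin{proof}
We have
\[
Q/t^j\Lambda_0=(\Lambda\otimes_\OO\Lambda')\otimes_{K[t]}\big(K[t^{\pm1}]/t^jK[t]\big),
\]
and likewise with hats. The right side only depends on the reductions of $\Lambda$ and $\Lambda'$ modulo the powers of $t$. So $\phi$ induces $Q/t^j\Lambda_0\simeq\hat Q/t^j\hat\Lambda_0$ for all $j$.

Since $\Lambda_0\subset U$, it follows that $U/tU\simeq\hat U/t\hat U$, and that $\hat U=\phi(U)+t^j\hat\Lambda_0$ for all $j\geq0$. Every element of $\hat Q$ is sent into $\hat\Lambda_0$ by a power of $t$, so the $\OO$-module $\hat U$ is an $\hat\OO$-module. The operators $t\partial_t$ and $\partial_{z_i}$ preserve $\phi(U)$ and send $t^\ell\hat\Lambda_0$ into $\hat\Lambda_0$. So $\hat U$ is a module over the noetherian ring $\hat\OO\langle t\partial_t,\partial_z\rangle$.

By \ref{restrict}, $\hat U$ lies in the module generated by $t^{-c}\hat\Lambda_0$, and $\hat\Lambda_0$ is finite over $\hat\OO$. Hence $\hat U$ is finitely generated. Clearly $\hat U[1/t]=\hat Q$. Finally, the polynomial which kills $\theta$ on $V/tV$ kills $t\partial_t$ on its quotient $\hat U/t\hat U$.
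\end{proof}

The two lemmas give \eqref{global}. This isomorphism is induced on canonical lattices by the natural map $H\to\hat Q$. So it is independent of the choices, it glues, and it commutes with \'etale base change.

Let $\Sigma_r(\N)=C\sqcup C'$, and let $e$ be as in the proof of \ref{completion}(2). Take $v\in\mu_C$ and lift it to $\sum v_i\otimes w_i\in V$. Choose $b$ with $(1-e)^bv=0$, and put $a=1-(1-e)^b$. For every $j$, the element $\sum a^jv_i\otimes w_i$ is another lift of $v$. The symbol of $a$ vanishes on $C'$. So for $j\gg0$, the image of this lift in $\hat\N_{C'}\otimes\hat{\DD\M}$ lies in $t\hat\Lambda_0\subset t\hat U$.

Thus \eqref{global} maps $q_+\mu_C$ into $\psi_t\Hom(\hat\M,\hat\N_C)$. The same holds for $C'$, so both maps are isomorphisms. The characterization of $\mu$ follows from \ref{finite}, since every \'etale $Y$-scheme is locally induced by an \'etale $X$-scheme.

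It remains to prove \eqref{generic}. By \ref{redn}, we may assume that \eqref{LT} holds. The second formula is in \ref{genlattice}. For the first, pass to an \'etale neighbourhood of the generic point of $Y$ over which $\Sigma_r(\M)$ is a disjoint union of sections of $q$. For such a section $C$, Kashiwara's equivalence shows that $\mu_r(\M)_C$ is the direct image of $q_+\mu_r(\M)_C$ by the section. Canonical lattices are preserved by the flat extension $\hat\OO\to F[[t]]$. So \ref{genlattice} gives
\[
F\otimes q_+\mu_r(\M)_C\simeq\bigoplus_{\substack{\omega,\omega'\in\Omega\\ [\omega]=C}}\psi_t\big(\E^{\omega-\omega'}\otimes\Hom(\R_{\omega'},\R_\omega)\big).
\]
If $\omega\neq\omega'$, the argument proving \eqref{split}, with $t\partial_t$ in place of $\xi_0$, shows that the canonical lattice is the whole module. So this term vanishes. If $\omega=\omega'$, the canonical lattice is spanned by the generalized eigenspaces of $t\partial_t$ in $\End_F(G_\omega)$, multiplied by suitable powers of $t$. So this term is $\End_F(G_\omega)$. This proves (1).

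\subsection{Reduction to affine space}
Let $X$ be affine, and choose a closed immersion $i:X\to X_1=\A^1\times\A^{m_1}$ with first component $t$. It induces a closed immersion $P\to P_1$ of dilatations, and $H(i_+\M,i_+\N)$ is the direct image of $H(\M,\N)$. On special fibres, the immersion factors as $T\subset T_1|_Y\subset T_1$. Consider the maps
\[
T^\vee\xleftarrow{\ \alpha\ }T_1^\vee|_Y\xrightarrow{\ \beta\ }T_1^\vee .
\]
Then
\begin{equation}\label{embed}
\mu_r(i_+\M,i_+\N)\simeq\beta_+\alpha^+\mu_r(\M,\N),\qquad\sigma_r(i_+\N)=\beta_*\alpha^*\sigma_r(\N).
\end{equation}
The first formula follows from \ref{nearby} and \ref{fourier}. For the second, take local coordinates $(t,z,w)$ with $X=\{w=0\}$. Then $\Lambda[t^\ell\partial_w]$ is a lattice of $i_+\N=\N[\partial_w]$, and its reduction is $\beta_*\alpha^*\bar\Lambda$.

Here $\beta$ is a closed immersion and $\alpha$ is a split surjection of vector bundles. So \eqref{embed} determines $\mu_r(\M,\N)$ and $\sigma_r(\N)$. It also gives a bijection of irreducible components which preserves ranks and multiplicities. We may thus assume that $X=\A^{m+1}$.

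\subsection{Reduction to finite position}

\begin{lemma}\label{equivariance}
The module $\M^S$ is holonomic, $\sigma_r(\M^S)=\chi_{S*}\sigma_r(\M)$, and $\mu_r(\M^S,\N^S)\simeq\chi_{S+}\mu_r(\M,\N)$.
\end{lemma}

\begin{proof}
Twisting by an automorphism commutes with $\Ext^i_\D(-,\D)$, so $\M^S$ is holonomic. Transposition fixes $h_S$ and reverses commutators, so $\DD(\M^S)\simeq(\DD\M)^{-S}$. By \eqref{heat}, $\Phi_S$ preserves $A$ and induces $\chi_S^*$ on $\bar A$. This gives the formula for $\sigma_r$.

The module $H(\M^S,\N^S)$ is therefore the twist of $H$ by $\exp(\ad\tilde h)$, where $\tilde h=h_S\otimes1-1\otimes h_S$. Write $\partial_y=(\partial_{y_1},\dots,\partial_{y_m})$. By \eqref{fields}, $\partial_{z'}=t^{-\ell}\partial_y$ and $\partial_z=\delta-t^{-\ell}\partial_y$. Hence
\[
\tilde h=\frac{u^\ell-1}{2t^\ell}\,S(\partial_y,\partial_y)+S(\partial_y,\delta)-\frac{t^\ell}2S(\delta,\delta).
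\]
The function $(u^\ell-1)/t^\ell$ is a polynomial congruent to $\ell y_0$ modulo $t$. So $\tilde h\in\B$.

It follows that $\exp(\ad\tilde h)$ is an automorphism of $\B$. It fixes $t$. It fixes $\theta$ modulo $t\B$, because $\theta$ is central in $\B/t\B$. So $V$ is also the canonical lattice of the twisted module, and $V/tV$ is twisted by the exponential of the adjoint action of the class of $\tilde h$. After Fourier transformation, this class is the vector field
\[
S(\xi,\partial_z)-\tfrac\ell2S(\xi,\xi)\,\partial_{\xi_0}
\]
on $T^\vee$. Its flow at time one is $\chi_S$, so the twist is $\chi_{S+}$.
\end{proof}

\begin{lemma}\label{position}
For $S$ in a dense Zariski open set, $\chi_S(\Sigma_r(\M))$ is finite over $Y$.
\end{lemma}

\begin{proof}
We first show that $(z,\xi):\Sigma_r(\M)\to\A^{2m}$ is finite. Otherwise, the closure of $\Sigma_r(\M)$ in $\mathbb P^1\times\A^{2m}$ has a point with $\xi_0=\infty$. Take a branch of a curve through this point which lies generically in the smooth locus of $\Sigma_r(\M)$. On its normalization, $z$ and $\xi$ are regular and $\xi_0$ has a pole. This contradicts \eqref{legendre}.

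The image $\Sigma'\subset\A^{2m}$ is thus closed, of dimension at most $m$. Its set of points at infinity $\Sigma'_\infty\subset\mathbb P^{2m-1}$ has dimension at most $m-1$. For a point $[z:\xi]$, the equation $z+S\xi=0$ has no solution $S$ if $\xi=0$. If $\xi\neq0$, it defines an affine subspace of codimension $m$ in the space of symmetric matrices. So for general $S$, the kernel of the linear map $(z,\xi)\mapsto z+S\xi$ avoids $\Sigma'_\infty$. This map is then finite on $\Sigma'$.
\end{proof}

These two lemmas prove (2). Since $K$ is infinite, they also reduce (3) to the case where $\M$ is in finite position. Each component $Z$ of $\Sigma_r(\M)$ has dimension $m$, so it then dominates $Y$. Choose a section $C$ of $Z$ over $F$. By \eqref{generic},
\[
\mult_Z\sigma_r(\M)=\sum_{[\omega]=C}n_\omega,\qquad\rk_Z\mu_r(\M)=\sum_{[\omega]=C}n_\omega^2 .
\]
The first sum is positive, so the second is too, and $Z\subset\Supp\mu_r(\M)$. Together with \eqref{support}, this proves (3) and completes the proof of Theorem \ref{main}.

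\appendix

\section{Normal crossing divisors}

\subsection{}
Let $f$ be a function on $X$ with divisor $R=\sum\rho_iD_i$. We assume that $\rho_i\geq1$ and that the $D_i$ are smooth and meet transversally. Put $D=\bigcup D_i$, and use coordinates $(x_i,z_j)$ with $D_i=\{x_i=0\}$. The dilatation $P$ of \cite{AS11} is given by
\[
x_i'=u_ix_i,\qquad u_i=1+fy_i\ \text{invertible},\qquad z_j'=z_j+fy_j .
\]
The map $(x,z,y)$ from $P$ to the logarithmic tangent bundle is \'etale, and over $D$ it is an isomorphism independent of the coordinates. Let $H$ be the direct image on $P$ of $\M\boxtimes\DD\M$ restricted to $(X\setminus D)^2$. We view $\psi_fH$ as a module on that bundle and put $\mu_R(\M)=\FF\psi_fH$. It is a module on $T^*X(\log D)$.

Let $A$ now be generated by $\OO_X$ and $f\,T_X(-\log D)$. Then $\bar A=A/fA$ is the ring of functions on the hypersurface $f=0$ of $T^*X(\log D)$. The elements $f$ and $x_i$ normalize $A$, and conjugation by them is trivial on $\bar A$. So \ref{torsion} holds with $f$ in place of $t$. Let $\sigma_R(\M)$ be the cycle of $\bar\Lambda=\Lambda/f\Lambda$, for an $A$-lattice $\Lambda$ of $\M[1/f]$, and let $\Sigma_R(\M)$ be its support.

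If $f=t^\rho$ with $t$ smooth, then \ref{cycle} and \ref{nearby} give
\begin{equation}\label{smoothcase}
\sigma_R(\M)=\rho\,\sigma_{\rho+1}(\M),\qquad\mu_R(\M)\simeq\mu_{\rho+1}(\M)^{\oplus\rho},
\end{equation}
where we omit the direct image from $\{t=0\}$.

\begin{theorem}\label{snc}
For every holonomic $\M$, the support of $\mu_R(\M)$ is $\Sigma_R(\M)$, and it has pure dimension $m$. For each component $Z$, there are positive integers $n_i$ with $\mult_Z\sigma_R(\M)=\sum n_i$ and $\rk_Z\mu_R(\M)=\sum n_i^2$.
\end{theorem}

\begin{proof}
We may assume that $X$ is affine with coordinates.

\emph{Purity.} This is the usual duality argument. The modules $E^i=\Ext_A^i(\Lambda,A)$ are killed by a power of $f$ for $i\neq m+1$, because $\M$ is holonomic. Apply \ref{torsion} to the torsion submodule of $E^i$. It gives $\Supp E^i[f]\subset\Supp E^i/E^if$, with equality if $i\neq m+1$. There are exact sequences
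\[
0\to E^i/E^if\to\Ext^i_{\bar A}(\bar\Lambda,\bar A)\to E^{i+1}[f]\to0 .
\]
Localize them at the generic point of a component $Z$, of codimension $c$ in $\operatorname{Spec}\bar A$. Since $\bar A$ is Gorenstein, the middle term is nonzero exactly for $i=c$. Hence $E^c[f]$, $E^{c+1}/E^{c+1}f$ and $E^{c+1}[f]$ vanish there, while $E^c/E^cf$ does not. This forces $c=m+1$, that is, $\dim Z=m$.

\emph{The inclusion $\Supp\mu_R\subset\Sigma_R$.} The direct image of $H$ by the graph of $f$ is $H[s]f^s$, on which $t$ acts by $s\mapsto s+1$. Let $V$ be its canonical lattice. The algebra $A\otimes1$ lies in $\D_P$ and commutes with $f$, and $f'/f$ is a unit. For $w\in(\DD\M)[1/f]$, the finitely generated $A$-module $(\Lambda\otimes w)f^s$ lies in some $t^{-c}V$. Hence $(f^j\Lambda\otimes w)[s]f^s\subset t^{j-c}V$ for all $j$.

So if the symbol of $a$ vanishes on $\Sigma_R(\M)$, then $a\otimes1$ is locally nilpotent on $\psi_fH=V/tV$. This module is exhausted by the kernels of the powers of $f$. On their successive quotients, $a\otimes1$ acts as its symbol. So the symbol is locally nilpotent as well.

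\emph{Blowing up.} Let $\pi:\tilde X\to X$ be the blow-up of $D_i\cap D_j$, and mark with a tilde the objects attached to $\tilde X$ and $f\circ\pi$. The logarithmic cotangent bundle pulls back, and we also write $\pi$ for the induced proper map of bundles. Since the $u_i$ are units, the ideals $(x_i',x_j')$ and $(x_i,x_j)$ of $\OO_P$ coincide, and $\tilde P=P\times_X\tilde X$. Proper direct image gives the first of the formulas
\begin{equation}\label{push}
\mu_R=\pi_+\tilde\mu,\qquad\sigma_R=\pi_*\tilde\sigma .
\end{equation}
For the second, resolve a lattice $\tilde\Lambda$ by modules induced from $\OO_{\tilde X}$-coherent sheaves. This shows that the $R^i\pi_*\tilde\Lambda$ are coherent over $A$. They are $f$-torsion for $i>0$, and $\Lambda=\pi_*\tilde\Lambda$ is a lattice. By \ref{torsion} and the long exact sequence of multiplication by $f$, the $m$-dimensional cycle of $\bar\Lambda$ is the alternating sum of those of the $R^i\pi_*(\tilde\Lambda/f\tilde\Lambda)$. This sum is $\pi_*\tilde\sigma$.

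\emph{Conclusion.} Fix $Z$. Blow up a nonempty $D_i\cap D_j$ for which $\rho_i+\rho_j$ is minimal. This separates $D_i$ from $D_j$. The exceptional divisor has multiplicity $\rho_i+\rho_j$, so all the new pairs have larger sum. After finitely many steps we reach $\tilde X$ on which $\tilde\rho_i+\tilde\rho_j>\mult_Z\sigma_R$ whenever two distinct divisors $\tilde D_i$ and $\tilde D_j$ meet.

Let $\tilde Z$ be a component of $\tilde\Sigma$ which dominates $Z$, and suppose that it lies over $\tilde D_i\cap\tilde D_j$. Filter $\tilde\Lambda/f\tilde\Lambda$ using a chain of monomials dividing $f$. Among the graded pieces are $\tilde\rho_i$ copies of $\tilde\Lambda/\tilde x_i\tilde\Lambda$ and $\tilde\rho_j$ copies of $\tilde\Lambda/\tilde x_j\tilde\Lambda$. By Nakayama's lemma, these are nonzero at the generic point of $\tilde Z$. So $\mult_{\tilde Z}\tilde\sigma>\mult_Z\sigma_R$, which contradicts \eqref{push}.

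Hence the generic point of $\tilde Z$ lies over the smooth locus of $\tilde D$. There, $f=t^\rho$ \'etale locally, so \eqref{smoothcase} and \ref{main}(3) provide the required integers for $\tilde Z$. By purity, over a neighbourhood of the generic point of $Z$, the set $\tilde\Sigma$ is the disjoint union of these $\tilde Z$, each finite \'etale over $Z$. It contains the support of $\tilde\mu$. By \eqref{push}, the integers for $Z$ are obtained by repeating those of each $\tilde Z$ exactly $[K(\tilde Z):K(Z)]$ times. In particular $Z\subset\Supp\mu_R$.
\end{proof}

\section{The nearby cycles for $r\leq1$}\label{appB}

\subsection{}
We return to \ref{prologue} and assume $k\leq n$. Put $w=y_0+t^{n-k}$. Then $P$ is defined by $x'=t^kw$, and $T=(\A^1_w\times Y)\times Y$. On $T$, we have $w=y_0+1$ if $r=1$, and $w=y_0$ if $r<1$. We identify $\A^1_w\times Y$ with the normal bundle of $Y$ in $X$.

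\begin{theorem}\label{small}
For $0<r\leq1$ and all holonomic $\M,\N$,
\[
\psi_tH_{n,k}(\M,\N)\simeq\Sp\N\boxtimes\psi_x\DD\M .
\]
In particular, let $m=0$ and let $\M=\M[1/x]$ have formal regular part $(K((x))^{n_0},d+B\,dx/x)$, with $B$ constant. Then $\psi_tH_{n,k}(\M,\M)$ is the sum of $n_0$ copies of $(K[w^{\pm1}]^{n_0},d+B\,dw/w)$. It vanishes if and only if $n_0=0$.
\end{theorem}

\begin{proof}
We convolve the two $V$-filtrations, as in proofs of the Thom--Sebastiani theorem. Put $M'=(\gamma_n^+\DD\M)[1/t]$. Over a product of affine charts, $H=\N\otimes_KM'$. Put
\[
W^c=\sum_{k\alpha+\beta\geq c}V^\alpha\N\otimes V^\beta M'.
\]
In the coordinates $(t,z,w,z')$, we have $w=t^{-k}x'$ and $\partial_w=t^k\partial_{x'}$, and the Euler field is $\theta=t\partial_t+kx'\partial_{x'}$. So $W^c$ is stable under $\B=V^0\D_P$, and $tW^c=W^{c+1}$. Moreover
\[
\gr_W^cH=\bigoplus_{k\alpha+\beta=c}\gr^\alpha\N\otimes\gr^\beta M'.
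\]
On this space $\theta$ is killed by a polynomial with roots in $\tau^{-1}(c)$. Indeed, only finitely many classes of $\alpha$ modulo $\mathbb Z$ occur, and the annihilating polynomials of the Euler fields of the two factors can be chosen compatibly with integral shifts of $\alpha$ and $\beta$.

We check that $W^0$ is finitely generated over $\B$. It is the sum of the modules $W_\alpha=V^\alpha\N\otimes V^{-k\alpha}M'$, with $\alpha$ in a discrete subgroup of $\mathbb Q$ containing $\mathbb Z$. Each of them is finitely generated over $V^0\D_X\otimes V^0\D_{X_n}\subset\B$. We have $W_{\alpha+1}=wW_\alpha$ for $\alpha\gg0$, and $W_{\alpha-1}\subset W_\alpha+\partial_wW_\alpha$ for $\alpha\ll0$. So finitely many $W_\alpha$ generate $W^0$.

Thus $W^0$ is the canonical lattice. Splitting $W^0/W^1$ according to the eigenvalues of $\theta$ gives
\[
\psi_tH\simeq\bigoplus_\alpha\Big(\gr^\alpha\N\otimes\bigoplus_{0\leq k\alpha+\beta<1}\gr^\beta M'\Big).
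\]
Powers of $t$ identify each inner sum with $\psi_tM'\simeq\psi_x\DD\M$. Under these identifications, $w$ and $\partial_w$ act as $x$ and $\partial_x$ on $\Sp\N$. The identifications do not depend on the charts, which proves the formula.

In dimension one, $\Sp\M=(K[w^{\pm1}]^{n_0},d+B\,dw/w)$ and $\dim\psi_x\DD\M=n_0$. This gives the last assertions.
\end{proof}

\end{document}
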